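\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\bdelta}{\bar\delta}
\newcommand{\caret}{\mathbin{{}^{\wedge}}}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}{\quad Lemma}

\title{A short proof that R.\,Thompson's group $F$ has density greater than $3$ in symmetric generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

The density of a Cayley graph is the supremum of the average vertex degrees of its finite subgraphs. Belk and Brown showed that for Thompson's group $F$ in the standard generators $x_0$, $x_1$ it is at least $3.5$. In the symmetric generators $x_1$, $\bar{x}_1=x_1x_0^{-1}$, the densities of their sets tend to $3$. Guba proved that this value can be exceeded, reaching $3.011$ by removing isolated vertices.

We give a shorter proof, which also raises the bound to $3.2$. Instead of removing vertices from a set $Y$, we pass to $Y\cup Yx_1^{-1}$. The effect on the density is estimated by a count of a few lines that is valid in any group. A similar count recovers Guba's theorem that $\{x_0,x_1,\bar{x}_1\}$ fails the doubling property. A complete proof of the Belk -- Brown estimate is included.

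\end{abstract}

\section*{Introduction}

Richard Thompson's group $F$ has the presentation
\begin{equation}\label{pres}
\langle\,x_0,x_1,x_2,\ldots\mid x_jx_i=x_ix_{j+1}\ (i<j)\,\rangle .
\end{equation}
Its {\em standard\/} generators are $x_0$, $x_1$, and its {\em symmetric\/} generators are $x_1$ and $\bar{x}_1=x_1x_0^{-1}$. The only fact about $F$ that we take from the literature is that all its proper quotients are abelian \cite[Theorem 4.3]{CFP}.

Densities of Cayley graphs of $F$ were first studied in connection with amenability. A Cayley graph on two generators has density $4$ exactly when the group is amenable. It has density at most $3$ exactly when some map moves each vertex a distance at most $1$ and covers each vertex at least twice \cite{Gu04}. A proof that $F$ is non-amenable has recently been announced \cite{OAI} (see also \cite{KL}); it plays no role here.

For the standard generators, Belk and Brown \cite{Be04,BB05} constructed sets of forests whose densities tend to $3.5$. In the symmetric generators the densities of these sets tend to $3$, and it was conjectured that this is optimal. Guba \cite{Gu19} disproved the conjecture; see also the survey \cite{GuS}. He showed that a uniformly positive proportion of the vertices of these sets are isolated, and removed them. The proof uses limits of ratios of coefficients of generating functions, and an argument that adds carets to a random forest and then swaps trees. Deletion of vertices later gave the bounds $3.5004$ \cite{Gu25} and $3.50074529$ \cite{Pr} for the standard generators.

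We add vertices instead. Suppose that $Y\subset F$ is almost invariant under $x_0$, and that $x_1$ moves about a quarter of its elements out of $Y$. Then $Y\cup Yx_1^{-1}$ has about $\frac54|Y|$ vertices. For $y\in Y$, the vertex $yx_1^{-1}$ is joined to $y$ by $x_1$ and to $yx_0^{-1}$ by $\bar{x}_1$. This gives about $2|Y|$ edges, and so an average degree of at least about $\frac{16}5$. Nothing has to be known about $Y$ except its density in the standard generators.

The closest earlier observation is in the proof of \cite[Theorem 2]{Gu19}. There Guba notes that certain vertices outside a Belk -- Brown set are joined to it by two edges, and uses this to bound the outer boundary. These are essentially the vertices we add. To our knowledge, Lemma~\ref{add} and the bound $\frac{16}5$ are new.

\section{Density}
\label{dens}

Let $G$ be a group with a finite generating set $A$. The right Cayley graph $C(G,A)$ has vertex set $G$ and, for each $g\in G$ and $a\in A$, an edge labelled $a$ from $g$ to $ga$. A finite nonempty set $Y\subset G$ spans a subgraph. Its {\em density\/} $\delta_A(Y)$ is its average vertex degree, that is, twice the number of its edges divided by $|Y|$. The {\em density of the Cayley graph\/} is $\bdelta(G,A)=\sup_Y\delta_A(Y)$.

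For $g\in G$, the number of $y\in Y$ with $yg\notin Y$ is $|Yg\setminus Y|$. Since $Y$ and $Yg$ have the same size,
\begin{equation}\label{inv}
|Yg\setminus Y|=|Y\setminus Yg|=|Yg^{-1}\setminus Y|.
\end{equation}

The following lemma is the main step.

\begin{lm}
\label{add}
Let $G$ be generated by $a$ and $b$, and let $S=\{b,ba^{-1}\}$. For a finite nonempty set $Y\subset G$ put
$$
N=|Y|,\qquad p=|Ya\setminus Y|,\qquad q=|Yb\setminus Y|.
$$
If $p+q\le N$, then the set $Z=Y\cup Yb^{-1}$ satisfies
$$
\delta_S(Z)\ge\frac{4N}{N+p+q}.
$$
\end{lm}

\prf By (\ref{inv}), $|Z|=N+q$. For each $y\in Y$, consider the two edges that start at the vertex $yb^{-1}\in Z$. The one labelled $b$ ends at $y\in Y$. The one labelled $ba^{-1}$ ends at $ya^{-1}$, and by (\ref{inv}) this lies in $Y$ for $N-p$ values of $y$. So $Z$ spans at least $2N-p$ edges, and
$$
\delta_S(Z)\ge\frac{2(2N-p)}{N+q}\ge\frac{4N}{N+p+q}.
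$$
The last inequality holds because $(2N-p)(N+p+q)-2N(N+q)=p(N-p-q)\ge0$.
\hfill$\square$

\section{The Belk -- Brown Construction}
\label{bbc}

With $a=x_0$, $b=x_1$ and the notation of Lemma~\ref{add}, the density of $Y$ in the standard generators is $4-2(p+q)/N$. So the Belk -- Brown bound $3.5$ can be stated as follows.

\begin{lm}[Belk -- Brown \cite{Be04,BB05}]
\label{bb}
For every $\lambda>\frac14$ there is a finite nonempty set $Y\subset F$ such that
$$
|Yx_0\setminus Y|+|Yx_1\setminus Y|<\lambda|Y|.
$$
\end{lm}

A reader who knows this result may go directly to Section~\ref{mr}. We prove it to keep the paper self-contained. The sets and their realization on the line are due to Belk and Brown, and the notation for the generating functions follows \cite{Gu19}. We avoid coefficient asymptotics by the standard device of summing over all sizes with a geometric weight.
\vspace{1ex}

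A {\em tree\/} is either {\em trivial\/}, with one leaf and height $0$, or an ordered pair $T'\caret T''$ of trees. In the second case its leaves are those of $T'$ and $T''$, and its height is one more than the larger of their heights. A {\em marked forest\/} is a finite sequence of trees $(T_{-l},\ldots,T_0,\ldots,T_r)$ with $l,r\ge0$, in which $T_0$ is called {\em marked\/}. Let $BB(n,k)$ be the finite set of marked forests with $n$ leaves whose trees all have height at most $k$. This set is closed under the following two moves.

\begin{itemize}
\item[(0)] If the marked tree is not leftmost, move the marker one tree to the left.
\item[(1)] If the marked tree is $T'\caret T''$, replace it by the two trees $T'$, $T''$ and mark $T'$.
\end{itemize}

{\bf Proof of Lemma~\ref{bb}.}\ {\em Forests as group elements.} We compose homeomorphisms of $\mathbb R$ from left to right. Let $x_0$ act as $t\mapsto t+1$. For $i\ge1$, let $x_i$ fix $(-\infty,i-1]$ pointwise, have slope $2$ on $[i-1,i]$, and have slope $1$ on $[i,\infty)$. These maps satisfy the relations (\ref{pres}), and $x_0$, $x_1$ do not commute. Since proper quotients of $F$ are abelian, the action is faithful.

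A tree prescribes a subdivision of any interval. The trivial tree leaves the interval whole, while $T'\caret T''$ bisects it and subdivides the two halves according to $T'$ and $T''$. Given $v=(T_{-l},\ldots,T_r)\in BB(n,k)$, subdivide each $[i,i+1]$ according to $T_i$. This cuts $[-l,r+1]$ into $n$ pieces, with endpoints $t_0<\cdots<t_n$. Let $g_v$ be the homeomorphism that sends $j$ to $t_j$ for $0\le j\le n$, is affine on each $[j-1,j]$, and has slope $1$ outside $[0,n]$. The points $t_j$ determine $v$, so $v\mapsto g_v$ is injective on $BB(n,k)$.

Move (0) adds $1$ to every $t_j$, so it replaces $g_v$ by $g_vx_0$. Move (1) stretches the two halves of $[0,1]$ onto $[0,1]$ and $[1,2]$, adds $1$ to the points on their right, and fixes the points on their left. In other words, it applies $x_1$ to every $t_j$. The breakpoints $0$, $1$ of $x_1$ are among the $t_j$, so this move replaces $g_v$ by $g_vx_1$. These moves and their inverses take any $v$ to the forest of $n$ trivial trees with the leftmost one marked, whose homeomorphism is the identity. Hence $g_v\in F$.

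Thus $Y_n=\{g_v: v\in BB(n,k)\}$ is a copy of $BB(n,k)$ in $F$. Let $p_n$ be the number of forests in $BB(n,k)$ whose marked tree is leftmost, and $q_n$ the number whose marked tree is trivial. The two moves show that
$$
|Y_nx_0\setminus Y_n|\le p_n,\qquad |Y_nx_1\setminus Y_n|\le q_n.
$$
It remains to find $k$ and $n$ with $p_n+q_n<\lambda|Y_n|$.
\vspace{1ex}

{\em Counting.} Give a tree or forest with $n$ leaves the weight $z^n$. The total weight $\Phi_k(z)$ of the trees of height at most $k$ is a polynomial with nonnegative coefficients, given by $\Phi_0(z)=z$ and $\Phi_{k+1}(z)=z+\Phi_k(z)^2$. Since $s^2-s\ge-\frac14$ for all real $s$, we have
$$
\Phi_{k+1}(\lambda)-\Phi_k(\lambda)\ge\lambda-\tfrac14>0.
$$
So we can fix $k$ with $\Phi_k(\lambda)>1$. As $\Phi_k(0)=0$, there is $\xi\in(0,\lambda)$ with $\Phi_k(\xi)=1$.

Let $0<z<\xi$ and $\phi=\Phi_k(z)$, so that $0<\phi<1$. The sequences of trees that may stand on one side of the marker have total weight $1+\phi+\phi^2+\cdots=(1-\phi)^{-1}$. Therefore
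$$
\sum_{n\ge1}|Y_n|z^n=\frac{\phi}{(1-\phi)^2},\qquad
\sum_{n\ge1}p_nz^n=\frac{\phi}{1-\phi},\qquad
\sum_{n\ge1}q_nz^n=\frac{z}{(1-\phi)^2},
$$
and so
$$
\sum_{n\ge1}(p_n+q_n)z^n=\Bigl(1-\phi+\frac z\phi\Bigr)\sum_{n\ge1}|Y_n|z^n .
$$
As $z$ increases to $\xi$, the factor in parentheses tends to $\xi$. Choose $z$ for which it is less than $\lambda$. Then $p_n+q_n<\lambda|Y_n|$ for at least one $n$.
\hfill$\square$

\section{Main Results}
\label{mr}

\begin{thm}
\label{denssym}
The Cayley graph of $F$ in the symmetric generators $S=\{x_1,\bar{x}_1\}$ has density at least $\frac{16}5$. In particular, its density is strictly greater than $3$.
\end{thm}

\prf Let $\frac14<\lambda\le1$ and take $Y$ from Lemma~\ref{bb}. Lemma~\ref{add} with $a=x_0$, $b=x_1$ gives
$$
\delta_S(Y\cup Yx_1^{-1})>\frac4{1+\lambda}.
$$
Now let $\lambda$ tend to $\frac14$.
\hfill$\square$
\vspace{2ex}

The second theorem of \cite{Gu19} also follows from Lemma~\ref{bb}, with the same constant $\frac74$ and with no further reference to forests.

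\begin{thm}
\label{double}
Let $S_0=\{x_0,x_1,\bar{x}_1\}$. For every $\varepsilon>0$ there is a finite nonempty set $Y\subset F$ whose $1$-neighbourhood $\mathcal N_1(Y)=Y(\{1\}\cup S_0^{\pm1})$ has fewer than $(\frac74+\varepsilon)|Y|$ elements. In particular, one can have $|\mathcal N_1(Y)|<2|Y|$, so $S_0$ fails the doubling property.
\end{thm}

\prf Take $Y$ from Lemma~\ref{bb} with $\lambda=\frac14+\frac\varepsilon3$, and put $p=|Yx_0\setminus Y|$, $q=|Yx_1\setminus Y|$. By (\ref{inv}), the four sets $Yx_0^{\pm1}$, $Yx_1^{\pm1}$ together add at most $2p+2q$ elements to $Y$. The other two translates add at most $q$ and $p$ further elements, because
$$
Y\bar{x}_1\setminus Yx_0^{-1}=(Yx_1\setminus Y)x_0^{-1},\qquad
Y\bar{x}_1^{-1}\setminus Yx_1^{-1}=(Yx_0\setminus Y)x_1^{-1}.
$$
Hence $|\mathcal N_1(Y)|\le|Y|+3(p+q)<(1+3\lambda)|Y|=(\frac74+\varepsilon)|Y|$.
\hfill$\square$
\vspace{2ex}

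To get density greater than $3$ and the failure of doubling, it is enough to take $\lambda=\frac13$. Since $\Phi_6(\frac13)>1$, trees of height at most $6$ already suffice.

Finally, Lemma~\ref{add} converts any estimate for the standard generators into one for the symmetric generators:
$$
\bdelta(F,\{x_1,\bar{x}_1\})\ge\frac8{6-\bdelta(F,\{x_0,x_1\})}.
$$
For example, the bound $\bdelta(F,\{x_0,x_1\})>3.50074529$ of \cite[Theorem 1.1]{Pr} shows that the density in the symmetric generators exceeds $3.2009$.

\begin{thebibliography}{99}

\bibitem{Be04}
J.~M. Belk. {\em Thompson's group $F$}. PhD thesis, Cornell University, 2004. arXiv:0708.3609.

\bibitem{BB05}
J.~M. Belk and K.~S. Brown. Forest diagrams for elements of Thompson's group $F$. {\em Internat. J. Algebra Comput.} 15 (2005), 815--850.

\bibitem{CFP}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry. Introductory notes on Richard Thompson's groups. {\em Enseign. Math.} (2) 42 (1996), 215--256.

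\bibitem{Gu04}
V.~S. Guba. On the properties of the Cayley graph of Richard Thompson's group $F$. {\em Internat. J. Algebra Comput.} 14 (2004), 677--702.

\bibitem{Gu19}
V.~S. Guba. On the density of Cayley graphs of R.\,Thompson's group $F$ in symmetric generators. arXiv:1909.01882.

\bibitem{GuS}
V.~S. Guba. Amenability problem for Thompson's group $F$: state of the art. arXiv:2305.07113.

\bibitem{Gu25}
V.~S. Guba. Cayley graphs of R.\,Thompson's group $F$: new estimates for the density. {\em J. Comb. Algebra} 9 (2025), 145--168.

\bibitem{KL}
S.-h. Kim and Y.~Lodha. A note on the proof of nonamenability of $F$. arXiv:2610.18360.

\bibitem{OAI}
OpenAI. Thompson's group $F$ is nonamenable. Preprint, September 2026, github.com/openai/math.

\bibitem{Pr}
T.~Prellberg. Cayley-graph density of Thompson's group $F$: local deletions and finite-window bounds. arXiv:2609.12290.

\end{thebibliography}

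\end{document}
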